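\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\numberwithin{equation}{section}

\title{A short proof of the well-posedness criterion for\\
two-point initial-boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Smith's characterisation of the
well-posed two-point problems for $\partial_tq+a(-i\partial_x)^nq=0$, for every
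order and all linear boundary conditions. The decay criterion is false as first
published, and Smith later added a condition on the zeros of the characteristic
determinant. It is the corrected theorem that we prove.

A Laplace transform replaces the integral representation, the admissible
functions and the residue series of the earlier argument. The proof also shows
that the decay criterion amounts to the nonvanishing of one polynomial.
\end{abstract}

\section{Introduction}

Fix $T>0$ and write
\[
S=a(-i\partial_x)^n,\qquad
\gamma u=\bigl(u^{(n-1)}(0),u^{(n-1)}(1),\dots,u(0),u(1)\bigr)^{\mathrm T}.
\]
Our subject is
\smallskip

\noindent\textbf{The initial-boundary value problem $\Pi(n,A,a,h,q_0)$:}
Given $q_0\in C^\infty[0,1]$ and $h\in(C^\infty[0,T])^n$, find
$q\in C^\infty([0,1]\times[0,T])$ such that
\begin{equation}\label{eq:problem}
\partial_tq+Sq=0,\qquad q(\cdot,0)=q_0,\qquad A\gamma q(\cdot,t)=h(t).
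\end{equation}
The standing assumptions are
\begin{description}
\item[$(\Pi1)$] $n\geq2$;
\item[$(\Pi2)$] $A\in\R^{n\times2n}$ has rank $n$ and is in reduced row-echelon form;
\item[$(\Pi3)$] $a=\pm i$ for odd $n$, while $|a|=1$ and $\Re a\geq0$ for even $n$;
\item[$(\Pi4)$] $A\gamma(-S)^mq_0=h^{(m)}(0)$ for every $m\geq0$.
\end{description}
Only the case $m=0$ of $(\Pi4)$ is listed in~\cite{Smi1}, but differentiating the
boundary conditions shows that a smooth solution requires all of them. We call
$\Pi$ \emph{well-posed} if it has exactly one solution for every choice of data
satisfying $(\Pi4)$. Continuous dependence is not assumed.

Fokas and Pelloni~\cite{FP} studied such problems by means of admissible sets of
boundary functions, and Pelloni~\cite{Pel} treated uncoupled, non-Robin
conditions. For general $A$, Smith~\cite[Theorem~1.1]{Smi1} asserted that
well-posedness is equivalent to the decay of certain ratios $\eta_j/\Delta$.
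\emph{That statement is false as printed.} Smith himself gave a counterexample and
a corrected theorem~\cite[Section~4 and Theorem~1.2]{Smi2}. His argument for the
corrected theorem is the only one known to us. It relies on Fokas' integral
representation, the existence theory of~\cite{FP}, Langer's distribution theory
for zeros~\cite{Lan}, and the convergence of a series of residues. The proof below
needs none of these.

To state the result, put
\[
s=-a\rho^n,\quad D=\{\rho\in\C:\Re s>0\},\quad \omega=e^{2\pi i/n},\quad
\mu_k=\omega^k\rho,\quad c_r(\rho)=-a\rho^n(i\rho)^{-r-1},
\]
for $0\leq k,r<n$, and let $\hat\phi(\mu)=\int_0^1e^{-i\mu x}\phi(x)\d x$. For
$y=(f_{n-1},g_{n-1},\dots,f_0,g_0)^{\mathrm T}$ in $\ker A\subset\C^{2n}$ define
\begin{equation}\label{eq:A}
(\cA(\rho)y)_k=\sum_{r=0}^{n-1}c_r(\mu_k)\bigl(f_r-e^{-i\mu_k}g_r\bigr).
\end{equation}
We identify $\ker A$ with $\C^n$ through the non-pivot entries of $y$. Then $\cA$
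is the \emph{PDE characteristic matrix} of~\cite{Smi1}, and $\Delta=\det\cA$ is
the determinant called $\Delta_{\mathrm{PDE}}$ there.

Given a function $q_T$, apply the adjugate of $\cA(\rho)$ to
$(\hat q_T(\mu_k))_k$. The result lies in $\ker A$. Multiplying its entries $f_r$
and $g_r$ by $c_r(\rho)$ gives the functions $\eta_1,\dots,\eta_{2n}$, which are
always entire.\footnote{For $j>n$, the formula printed
in~\cite[Notation~2.7]{Smi1} has an extra term involving $h$. Cramer's rule does
not produce that term, and we omit it.} Using $q_0$ in place of $q_T$ gives
$\zeta_1,\dots,\zeta_{2n}$. The function $q_T$ stands for the solution at time
$T$, which is not known to exist in advance. We let it range over
\[
\Phi=\{\phi\in C^\infty[0,1]:A\gamma S^m\phi=0\text{ for all }m\geq0\},
\]
a space containing every state of every solution with $h=0$.

\begin{defn}
The problem $\Pi$ is \emph{well-conditioned} if $\Delta\not\equiv0$ and, for every
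$q_T\in\Phi$ and every $j$,
\begin{equation}\label{eq:decay}
\frac{\eta_j(\rho)}{\Delta(\rho)}\to0\quad\text{as $\rho\to\infty$ in $D$, away
from the zeros of $\Delta$.}
\end{equation}
Here ``away from'' means at distance at least $\varepsilon$, for each fixed
$\varepsilon>0$.
\end{defn}

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\Pi$ is well-posed.
\item[\textup{(ii)}] $\Pi$ is well-conditioned and, for each $q_0\in\Phi$, there is
$q_T\in\Phi$ for which all the quotients $(\zeta_j-e^{a\rho^nT}\eta_j)/\Delta$ are
entire.
\item[\textup{(iii)}] $\Pi$ is well-conditioned and $\Re(-a\sigma^n)$ is bounded
above on the zeros $\sigma$ of $\Delta$.
\end{enumerate}
\end{thm}

The equivalence of (i) and (iii) is Smith's corrected theorem. He states the bound
as $\operatorname{dist}(\sigma_k,\C\setminus D)=O(k^{1-n})$ and uses it in the
form (iii); the two agree because the $k$th zero has modulus comparable with $k$.
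Condition (ii) keeps the shape of the original statement. It asks the quotients to
be entire, as is tacitly assumed in~\cite[Lemma~3.1]{Smi1}, rather than the
$\eta_j$ alone. Section~\ref{sec:scope} shows that the bound on the zeros cannot be
dropped, and that $\Phi$ cannot in general be enlarged to $C^\infty[0,1]$.

If some $\mu_k$ is real then $\Re s\leq0$, by $(\Pi3)$. So, on a fixed component
$D_1$ of $D$, each $\Im\mu_k$ has constant nonzero sign. Let $Y$ be the set of $k$
for which the sign is positive, and let $Z(\rho)$ be the polynomial coefficient of
$\exp(-i\sum_{k\in Y}\mu_k)$ in the exponential polynomial $\Delta$.

\begin{thm}\label{thm:Z}
The problem $\Pi$ is well-conditioned if and only if $Z\not\equiv0$.
\end{thm}

For non-Robin conditions, the sufficiency of $Z\not\equiv0$ appears
in~\cite[Section~5.1]{Smi1}, where a converse is conjectured. The condition is a
one-sector form of Stone regularity, a notion due to Khromov and Benzinger;
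see~\cite{Min}.

Several of our tools are borrowed. Solving a mixed problem by Laplace inversion of
a polynomially bounded resolvent is classical~\cite{Her,Cha}, and the uniqueness
argument is a variant of Lyubich's~\cite[Section~4.1]{Paz}. Obtaining a logarithmic
bound from functional analysis, and improving it to a constant one by algebraic
asymptotics, is G\aa rding's strategy for hyperbolic equations~\cite{Gar}.
Lemma~\ref{lem:lower} is an inequality of a known type for exponential polynomials,
compare~\cite{Lan,BY}, and we prove it directly.

Section~\ref{sec:GR} identifies $\eta_j/\Delta$ with boundary values of the
resolvent. The theorems are proved in Section~\ref{sec:proof}, and
Section~\ref{sec:scope} contains examples. Two lemmata about $\Delta$, which do not
depend on Sections~\ref{sec:proof} and~\ref{sec:scope}, are proved in
Section~\ref{sec:spectrum}. The positive constants $c$, $C$, $N$ may change from
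line to line, and $\|\cdot\|$ is the supremum norm on $[0,1]$.

\section{The global relation and the resolvent}\label{sec:GR}

The map $\rho\mapsto\omega\rho$ permutes the components of $D$, the rows of $\cA$
and the numbers $\hat q_T(\mu_k)$. It therefore preserves $s$, $|\Delta|$ and
$|\eta_j|$, and we may work in $D_1$. This is a sector of opening $\pi/n$, which
$s$ maps conformally onto the right half-plane. Let
$\Omega=\{\rho\in D_1:|\rho|\geq1\}$.

\subsection{The global relation}

For $u\in C^n[0,1]$ put $u_k=\sum_rc_r(\mu_k)u^{(r)}$, and note that
$c_r(\mu_k)=s(i\mu_k)^{-r-1}$. A telescoping sum and the orthogonality of the roots
of unity give, respectively,
\begin{equation}\label{eq:diag}
u_k'-i\mu_ku_k=-(s+S)u,\qquad
ns\,u^{(r)}=\sum_{k=0}^{n-1}(i\mu_k)^{r+1}u_k\quad(0\leq r<n).
\end{equation}
Suppose that
\begin{equation}\label{eq:ode}
(s+S)u=\phi,\qquad A\gamma u=0.
\end{equation}
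Multiplying the first identity in~\eqref{eq:diag} by $e^{-i\mu_kx}$ and integrating
gives $(\cA\gamma u)_k=\hat\phi(\mu_k)$.

We rescale these equations so that their exponentials are bounded on $D_1$. Define
\[
\begin{aligned}
\psi_k(x)&=e^{i\mu_k(1-x)},& w_k&=e^{i\mu_k}&&(k\in Y),\\
\psi_k(x)&=e^{-i\mu_kx},& w_k&=e^{-i\mu_k}&&(k\notin Y),
\end{aligned}
\qquad\quad
\Psi_\rho\phi=\Bigl(\int_0^1\psi_k\phi\d x\Bigr)_k .
\]
On $D_1$ we have $|\psi_k|\leq1$ and $|w_k|<1$. Let $M(\rho)$ be $\cA(\rho)$ with
row $k$ multiplied by $e^{i\mu_k}$ for each $k\in Y$. Then~\eqref{eq:ode} implies
\begin{equation}\label{eq:GR}
M(\rho)\gamma u=\Psi_\rho\phi .
\end{equation}
Row $k$ of $M$ is polynomial in $\rho$ and affine in $w_k$. Hence $\delta=\det M$,
which has the same zeros as $\Delta$, is a polynomial in $\rho,w_0,\dots,w_{n-1}$ of
degree at most one in each $w_k$. A nonempty product of the $w_k$ is a nonconstant
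exponential, since its modulus is less than $1$ on $D_1$. So $Z$ is the coefficient
of $e^{0\cdot\rho}$ in $\delta$, and is obtained by setting every $w_k$ to zero.

Now let $q$ solve~\eqref{eq:problem} with $h=0$, and put $q_T=q(\cdot,T)$ and
$\tilde q=\int_0^Te^{-st}q(\cdot,t)\d t$. Integration by parts in $t$ shows that
$\tilde q$ solves~\eqref{eq:ode} with $\phi=q_0-e^{-sT}q_T$. This yields the global
relation of Fokas' method,
\begin{equation}\label{eq:GRt}
M(\rho)\gamma\tilde q=\Psi_\rho q_0-e^{-sT}\Psi_\rho q_T .
\end{equation}
The vector $\gamma\tilde q$ is entire in $\rho$ and bounded on $D_1$.

\subsection{The resolvent}

\begin{lem}\label{lem:res}
Let $\rho\in\Omega$ and $\delta(\rho)\neq0$. For each $\phi\in C[0,1]$,
problem~\eqref{eq:ode} has a unique solution $u=R(s)\phi$. The operator $R(s)$ is
holomorphic in $s$, and
\[
\|R(s)\phi\|_{C^{n-1}}\leq C|\rho|^N\|\phi\|/|\delta(\rho)|.
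\]
\end{lem}

\begin{proof}
If $\phi=0$ then~\eqref{eq:GR} gives $\gamma u=0$, so $u=0$. Thus $A\gamma$ maps the
$n$-dimensional space $\ker(s+S)$ bijectively onto $\C^n$. Variation of parameters
now gives existence, uniqueness and holomorphy.

Cramer's rule in~\eqref{eq:GR} gives the stated bound for $|\gamma u|$. Integrate
the first identity in~\eqref{eq:diag} from the endpoint at which $|e^{i\mu_kx}|$ is
larger, to obtain $\|u_k\|\leq|u_k(0)|+|u_k(1)|+\|\phi\|$. The second identity, and
the bound $|\delta|\leq C|\rho|^N$ on $\Omega$, complete the proof.
\end{proof}

By definition and~\eqref{eq:GR}, the ratios $\eta_j/\Delta$ are the entries of
\begin{equation}\label{eq:eta}
M(\rho)^{-1}\Psi_\rho q_T=\gamma R(s)q_T,
\end{equation}
each multiplied by the appropriate $c_r(\rho)$. On $\Omega$ we have
$1\leq|c_r(\rho)|\leq|\rho|^{n-1}$.

Let $d(\rho)$ be the smaller of $1$ and the distance from $\rho$ to the zeros of
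$\Delta$. If $Z\not\equiv0$ then Lemma~\ref{lem:lower} gives
$|\delta(\rho)|\geq c\,d(\rho)^N$, and so
\begin{equation}\label{eq:resbound}
\|R(s)\phi\|_{C^{n-1}}\leq C\bigl(|\rho|/d(\rho)\bigr)^N\|\phi\|
\qquad(\rho\in\Omega,\ d(\rho)>0).
\end{equation}

\section{Characterisation of well-posedness}\label{sec:proof}

\subsection{Conditioning}

Call $\phi\in C^\infty[0,1]$ \emph{flat} if it vanishes to infinite order at both
endpoints. The flat functions form a Fr\'echet space contained in $\Phi$. All our
necessary conditions come from the following lemma.

\begin{lem}\label{lem:test}
Let $\mathcal P$ be a set of pairs $(\rho,p)$, with $\rho\in\Omega$ and $p\in\C^n$ a
row vector. Suppose that $p\Psi_\rho\phi$ is bounded on $\mathcal P$ for each flat
$\phi$. Then $|p|\leq C|\rho|^N$ on $\mathcal P$.
\end{lem}

\begin{proof}
By the Banach--Steinhaus theorem there are $C$ and $m$ such that
$|p\Psi_\rho\phi|\leq C\|\phi\|_{C^m}$ for all flat $\phi$ and all
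$(\rho,p)\in\mathcal P$. Fix $\chi\in C_c^\infty(0,1)$ with integral $1$. Given $k$,
let $\xi=1-x$ if $k\in Y$ and $\xi=x$ otherwise, and take
\[
\phi=\prod_{l\neq k}(-i\partial_x-\mu_l)\;\frac{\chi(|\rho|\xi)}{\psi_k(x)} .
\]
Since $i\psi_l'=\mu_l\psi_l$, integration by parts shows that $(\Psi_\rho\phi)_l=0$
for $l\neq k$, while
\[
(\Psi_\rho\phi)_k=|\rho|^{-1}\prod_{l\neq k}(\mu_k-\mu_l)=n\mu_k^{n-1}/|\rho| .
\]
On the support of $\phi$ we have $|\rho|\xi\leq1$, so $|1/\psi_k|\leq e$. Therefore
$\|\phi\|_{C^m}\leq C|\rho|^{m+n-1}$, and $|p_k|\leq C|\rho|^{m+1}$.
\end{proof}

\begin{prop}\label{prop:Zzero}
If $Z\equiv0$ then $\Pi$ is neither well-posed nor well-conditioned.
\end{prop}

\begin{proof}
Take $\rho_\nu\to\infty$ in the middle third of the sector $D_1$, where
$|w_k|\leq e^{-c|\rho|}$ and $\Re s\geq c|\rho|^n$. If $\Delta\not\equiv0$, we may
arrange that $d(\rho_\nu)=1$. Indeed, by Jensen's formula $\Delta$ has $O(L)$ zeros
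in $|\rho|\leq L$, and the unit discs about them cover an area of only $O(L)$.

Setting every $w_k$ to zero makes $M(\rho_\nu)$ singular. So, for some $b>0$, there
are unit row vectors $p_\nu$ with $p_\nu M(\rho_\nu)=O(e^{-b|\rho_\nu|})$.
Lemma~\ref{lem:test}, applied to the pairs $(\rho_\nu,e^{b|\rho_\nu|}p_\nu)$,
provides a flat $\phi$ such that
\begin{equation}\label{eq:bad}
p_\nu\Psi_{\rho_\nu}\phi\quad\text{is not}\quad O(e^{-b|\rho_\nu|}).
\end{equation}
If~\eqref{eq:problem} had a solution with $q_0=\phi$ and $h=0$, then
multiplying~\eqref{eq:GRt} by $p_\nu$ would contradict~\eqref{eq:bad}. If $\Pi$ were
well-conditioned, then $y_\nu=M(\rho_\nu)^{-1}\Psi_{\rho_\nu}\phi$ would be bounded,
by~\eqref{eq:eta}. The identity $p_\nu\Psi_{\rho_\nu}\phi=p_\nu M(\rho_\nu)y_\nu$
would again contradict~\eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
By Proposition~\ref{prop:Zzero}, only sufficiency remains. Let $Z\not\equiv0$ and
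$q_T\in\Phi$. For $\phi\in\Phi$ we have $\phi=sR(s)\phi+R(s)S\phi$, and
$S\phi\in\Phi$. Iterating,
\[
R(s)q_T=\sum_{m=0}^{K-1}\frac{(-S)^mq_T}{s^{m+1}}+\frac{R(s)(-S)^Kq_T}{s^K}.
\]
For large $K$, the bound~\eqref{eq:resbound} gives $\gamma R(s)q_T=O(|\rho|^{-n})$
away from the zeros of $\Delta$. By~\eqref{eq:eta}, $\eta_j/\Delta=O(|\rho|^{-1})$
there.
\end{proof}

\subsection{Well-posedness $\Rightarrow$ decay and the bound on the zeros}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
By Proposition~\ref{prop:Zzero} and Theorem~\ref{thm:Z}, $\Pi$ is well-conditioned.
Given $q_0\in\Phi$, let $q$ be the solution with $h=0$ and put $q_T=q(\cdot,T)$.
Differentiating the boundary conditions in $t$ shows that $q_T\in\Phi$.
By~\eqref{eq:GRt}, each quotient in (ii) is a polynomial $c_r$ times an entry of
$\gamma\tilde q$, so it is entire.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
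For each zero $\sigma\in\Omega$ of $\Delta$, choose a unit row vector $p_\sigma$ with
$p_\sigma M(\sigma)=0$. Let $q_0$ be flat and let $q_T$ be given by (ii). Then
$\Psi_\rho q_0-e^{-sT}\Psi_\rho q_T=M(\rho)y(\rho)$ with $y$ holomorphic for
$\rho\neq0$. Setting $\rho=\sigma$ gives
\[
\bigl|e^{-a\sigma^nT}p_\sigma\Psi_\sigma q_0\bigr|
=|p_\sigma\Psi_\sigma q_T|\leq C\|q_T\|,
\]
uniformly in $\sigma$. By Lemma~\ref{lem:test}, $|e^{-a\sigma^nT}|\leq C|\sigma|^N$.
Thus $\Re(-a\sigma^n)\leq C\log(2+|\sigma|)$. Since $Z\not\equiv0$ by
Theorem~\ref{thm:Z}, Lemma~\ref{lem:log} improves this to a constant bound.
\end{proof}

\subsection{Decay and the bound on the zeros $\Rightarrow$ well-posedness}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
Choose $\kappa\geq1$ such that $\Re(-a\sigma^n)\leq\kappa-1$ at every zero $\sigma$
of $\Delta$. Let $\rho\in D_1$ have $\Re s\geq\kappa$, so that $\rho\in\Omega$. A
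zero $\sigma$ within distance $1$ of $\rho$ satisfies
\[
1\leq|\rho^n-\sigma^n|\leq n(2|\rho|)^{n-1}|\rho-\sigma|,
\]
and hence $d(\rho)\geq c|\rho|^{1-n}$. Also $Z\not\equiv0$, by Theorem~\ref{thm:Z}.
Using~\eqref{eq:resbound}, and equation~\eqref{eq:ode} for the higher derivatives,
we obtain for every $m$
\begin{equation}\label{eq:half}
\|R(s)\phi\|_{C^m}\leq C_m|s|^{N_m}\|\phi\|_{C^m}\qquad(\Re s\geq\kappa).
\end{equation}

\emph{Uniqueness.} Let $q$ be a solution with zero data. The function
\[
e^{sT}\tilde q=\int_0^Te^{s(T-t)}q(\cdot,t)\d t
\]
is entire in $s$ and bounded for $\Re s\leq\kappa$. For $\Re s\geq\kappa$ it equals
$-R(s)q_T$, which is polynomially bounded. By Liouville's theorem it is a polynomial
in $s$. It tends to $0$ as $s\to-\infty$, so it vanishes. The Laplace transform is
injective, and therefore $q=0$.

\emph{Existence.} Borel's lemma~\cite[Theorem~1.2.6]{Hor} says that any sequence in
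$C^\infty[0,1]$ is the sequence of $t$-derivatives at $t=0$ of some
$Q\in C^\infty([0,1]\times\R)$. Choose $Q$ with
$\partial_t^mQ(\cdot,0)=(-S)^mq_0$ for all $m$, and extend $h$ smoothly to $\R$.
Choose polynomials $P_1,\dots,P_n$ such that $A\gamma P_l$ is the $l$th unit vector,
and add
\[
\sum_{l=1}^n\bigl(h(t)-A\gamma Q(\cdot,t)\bigr)_l\,P_l(x)
\]
to $Q$. By $(\Pi4)$, this term vanishes to infinite order at $t=0$. The new $Q$
satisfies the initial and boundary conditions, and $(\partial_t+S)Q$ vanishes to
infinite order at $t=0$. So there is $F\in C^\infty([0,1]\times\R)$, supported in
$0\leq t\leq T+1$, which equals $-(\partial_t+S)Q$ for $0\leq t\leq T$.

The transform $\tilde F(s)=\int_0^\infty e^{-st}F(\cdot,t)\d t$ is entire. On
$\Re s\geq\kappa$, each of its $C^m$ norms decays faster than any power of $|s|$.
By~\eqref{eq:half}, the same is true of $R(s)\tilde F(s)$. Hence
\[
v(\cdot,t)=\frac1{2\pi i}\int_{\kappa-i\infty}^{\kappa+i\infty}
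e^{st}R(s)\tilde F(s)\d s
\]
is smooth and may be differentiated under the integral sign. It satisfies
$A\gamma v=0$ and, by Fourier inversion, $(\partial_t+S)v=F$. Closing the contour to
the right gives $v(\cdot,0)=0$. Thus $q=Q+v$ solves~\eqref{eq:problem}.
\end{proof}

\section{Scope of the criterion}\label{sec:scope}

\begin{rmk}
If $\Re a>0$ then no $\mu_k$ is real on $\overline{D_1}\setminus\{0\}$, so
$\delta=Z+O(e^{-c|\rho|})$ on $D_1$. A well-conditioned problem then has only
finitely many zeros in $D$. In this case decay alone characterises well-posedness,
as originally claimed.
\end{rmk}

\begin{rmk}\label{rmk:nonRobin}
Let $Z\not\equiv0$. For arbitrary smooth $q_T$, the bound~\eqref{eq:resbound} shows
that $\eta_j/\Delta$ grows at most polynomially in $D$ away from the zeros. For
non-Robin conditions, in which each row of $A$ involves derivatives of one order
only, the ratio decays. Indeed, dividing each column of $M$ by the appropriate
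$c_r(\rho)$ then leaves a matrix $M'$ whose entries are affine in the $w_k$ with
constant coefficients. By Lemma~\ref{lem:lower}, $(M')^{-1}$ is bounded on $\Omega$
away from the zeros. Each $\eta_j/\Delta$ is a constant multiple of an entry of
$(M')^{-1}\Psi_\rho q_T$, or a constant linear combination of such entries, and
$\Psi_\rho q_T=O(|\rho|^{-1})$ by integration by parts.
\end{rmk}

\begin{eg}
Decay does not imply well-posedness. Take $n=2$, $a=i$ and the conditions
$q(1,t)=2q(0,t)$, $\partial_xq(1,t)=2\partial_xq(0,t)$, which belong to a family
studied in~\cite{OSS}. Here $\Delta$ is a nonzero constant multiple of
$\rho(1-2e^{-i\rho})(1-2e^{i\rho})$, so $Z\not\equiv0$. By
Remark~\ref{rmk:nonRobin}, the decay~\eqref{eq:decay} holds for every smooth $q_T$.
But at the zeros $\sigma=-2\pi k-i\log2$ we have $\Re(-a\sigma^2)=4\pi k\log2$,
which is unbounded above. So the problem is ill-posed.
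\end{eg}

\begin{eg}
The decay~\eqref{eq:decay} may fail for a final state outside $\Phi$, even when the
problem is well-posed. Take $n=2$, $a=1$ and
\[
A=\begin{pmatrix}1&1&0&1\\0&0&1&-1\end{pmatrix}.
\]
Then $\Delta=-2i\sin\rho$, so the problem is well-posed by
Theorems~\ref{thm:main} and~\ref{thm:Z}. For $q_0(x)=x$ and $h=(3,-1)^{\mathrm T}$,
the solution is $q(x,t)=x$. Let $\rho=i\lambda$ with $\lambda>0$, and let
$u=R(\lambda^2)q_T$. The equation and the condition $u(0)=u(1)$ give
\[
u(x)=\frac1{\lambda^2}\Bigl(x-\frac{\sinh\lambda(x-\frac12)}{2\sinh(\lambda/2)}\Bigr)
+B\cosh\lambda(x-\tfrac12)
\]
for some constant $B$. The other boundary condition gives
$u(1)=-u'(0)-u'(1)=\lambda^{-1}\coth(\lambda/2)-2\lambda^{-2}$. The corresponding
ratio $\eta_j/\Delta=c_0(\rho)u(1)=-\lambda u(1)$ tends to $-1$.
\end{eg}

\section{PDE discrete spectrum}\label{sec:spectrum}

It remains to prove two facts about the zeros of $\delta$. Neither requires the
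zeros to be simple or separated.

\begin{lem}\label{lem:lower}
Let $G(\rho)=\sum_\lambda Z_\lambda(\rho)e^{\lambda\rho}$ be a finite sum, with
distinct exponents $\lambda$ and polynomial coefficients, in which $Z_0\not\equiv0$.
Let $d(\rho)$ be the smaller of $1$ and the distance from $\rho$ to the zeros of
$G$. Then $|G(\rho)|\geq c\,d(\rho)^N$ for all $\rho\in\C$.
\end{lem}

\begin{proof}
Let $V$ be the span of the functions $z^je^{\lambda z}$, with $\lambda$ one of the
exponents and $j\leq\max_\lambda\deg Z_\lambda$. This space is invariant under
translation and differentiation. Put $N=\dim V$, and norm $V$ by the largest modulus
of a coefficient in this basis. Every translate $G(\rho+\cdot)$ has the leading
coefficient of $Z_0$ among its coefficients, so these translates have norms bounded
below.

Suppose the inequality fails. Then there are points $\rho_\nu$, with
$d(\rho_\nu)>0$, for which the normalised translates
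$G_\nu=G(\rho_\nu+\cdot)/\|G(\rho_\nu+\cdot)\|_V$ satisfy
$G_\nu(0)=o(d(\rho_\nu)^N)$. A subsequence converges in $V$, and so locally
uniformly, to some $H\neq0$. Let $m$ be the order of vanishing of $H$ at $0$. The
functions $H,H',\dots,H^{(m)}$ have different orders at $0$, so they are linearly
independent and $m<N$.

By Rouch\'e's theorem, for large $\nu$ the function $G_\nu$ has exactly $m$ zeros
$z_{\nu,1},\dots,z_{\nu,m}$ in a small disc about $0$, and these tend to $0$. The
holomorphic functions $G_\nu(z)/\prod_l(z-z_{\nu,l})$ converge to $H(z)/z^m$
uniformly on the boundary of the disc, and hence at its centre. Therefore
\[
|G_\nu(0)|\geq c\prod_{l=1}^m|z_{\nu,l}|\geq c\,d(\rho_\nu)^N,
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:log}
Suppose that $Z\not\equiv0$ and that $\Re(-a\sigma^n)\leq C\log(2+|\sigma|)$ at the
zeros $\sigma\in\Omega$ of $\Delta$. Then $\Re(-a\sigma^n)$ is bounded above on all
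the zeros of $\Delta$.
\end{lem}

\begin{proof}
Otherwise, by rotational symmetry, there is a sequence of zeros $\sigma\in\Omega$
along which $s=-a\sigma^n$ satisfies
\begin{equation}\label{eq:between}
\Re s\to\infty,\qquad\Re s=O(\log|\sigma|).
\end{equation}
All limits below are taken along this sequence, and we pass to subsequences freely.

Let $\vartheta$ be the angle between $\sigma$ and the nearer bounding ray of $D_1$,
which we may take to be always the same ray. Then
$\Re s=|\sigma|^n\sin n\vartheta$, so $\vartheta\to0$. Consequently
$w_k=O(e^{-c|\sigma|})$ unless $\mu_k$ is real on that ray. Some $\mu_k$ is real
there, since otherwise $0=\delta(\sigma)=Z(\sigma)+o(1)$. At most two are, each the
negative of the other. For these, $w_k=e^{i\tau}$, where $\tau=\alpha+i\beta$ is a
fixed unimodular multiple of $\sigma$ and $\beta=|\sigma|\sin\vartheta>0$. Thus
\begin{equation}\label{eq:Res}
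\Re s\sim n|\alpha|^{n-1}\beta .
\end{equation}
By~\eqref{eq:between}, $\beta\to0$ and eventually $\beta\geq|\alpha|^{1-n}$. In
particular, every exponentially small quantity is $o(\beta)$.

Dividing the equation $\delta(\sigma)=0$ by $Z(\sigma)$ gives
\[
1+\Lambda_1(\tau)e^{i\tau}+\Lambda_2(\tau)e^{2i\tau}=O(e^{-c|\sigma|}),
\]
with $\Lambda_1,\Lambda_2$ rational. The left side factorises as
\[
\bigl(1-b_+(\tau)e^{i\tau}\bigr)\bigl(1-b_-(\tau)e^{i\tau}\bigr),\qquad
b_\pm=\tfrac12\Bigl(-\Lambda_1\pm\sqrt{\Lambda_1^2-4\Lambda_2}\Bigr).
\]
We may suppose that $\alpha$ has a fixed sign $\epsilon$. For large $\tau$ with
$\epsilon\Re\tau>0$, each of $b_\pm$ is a meromorphic function of
$(\epsilon\tau)^{-1/2}$ near $0$. One of the two factors is exponentially small. For
the corresponding $b\in\{b_+,b_-\}$,
\[
|b(\tau)|=e^\beta+o(\beta)=1+\beta+o(\beta).
\]
So this meromorphic function has no pole at $0$, and $b'\to0$ at infinity. It
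follows that $b(\alpha)=b(\tau)+o(\beta)$, and hence
\[
|b(\alpha)|^2-1\sim2\beta .
\]
The left side is a convergent power series in $|\alpha|^{-1/2}$, and it is not
identically zero. Therefore $\beta\sim C|\alpha|^{-l/2}$ for some integer $l$.
By~\eqref{eq:Res}, $\Re s$ is asymptotic to a constant times a power of $|\sigma|$.
No power satisfies both parts of~\eqref{eq:between}.
\end{proof}

\end{document}
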